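\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Admissible Ratios for Partitions of Measures\\ by $2$-Fans and $3$-Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Equivariant maps and counterexamples}

Theorems on partitions of measures are usually proved by showing that some equivariant map does not exist, see the survey \cite{RS}. When the map does exist, the method gives no verdict, since very few equivariant maps come from measures. The $k$-fan problem of B\'ar\'any and Matou\v{s}ek \cite{BM1} is a typical instance. Its test maps are functions of three variables, while a density depends on two. Blagojevi\'c, Vre\'cica and \v{Z}ivaljevi\'c \cite{BVZ} studied the obstructions that arise in this problem and asked for effective constructions of equivariant maps. To settle the geometric question one has to construct the measures themselves.

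\bigskip

\noindent\textbf{This paper:} We solve the problem of B\'ar\'any and Matou\v{s}ek for three measures (Theorem~\ref{thm:main1}). For $0<t<1$, \emph{every three absolutely continuous probability measures, in the plane or on the sphere, admit a sector of a $2$-fan which has mass $t$ for all three, if and only if}
\[
t\in\{\tfrac14,\ \tfrac13,\ \tfrac12,\ \tfrac23,\ \tfrac34\}.
\]
The three middle values go back to \cite{BM1}. We prove the theorem for $\frac14$ and $\frac34$, and give a counterexample for each remaining $t$.

The same construction applies to two measures and $3$-fans on the sphere (Theorem~\ref{thm:main2}). \emph{For almost every vector of ratios with all entries below $\frac12$, there are two measures which no $3$-fan divides in these ratios.} Our answer for $3$-fans is partial, see Remark~\ref{rem:open}. Both theorems contradict statements in the literature, which are listed in Section~\ref{sec:fans}.

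\subsection{From homotopies to measures}

Spread one measure over the unit disc. Concentrate two others near the origin, in such a way that no half-plane has mass $t$ for both. A sector whose center is far from the origin, and which has mass $t$ for the first measure, cuts the other two as a half-plane would. So the only solutions have centers near the origin.

We remove them by adding a signed measure which is spread over very many scales. A sector whose center lies at the scale $s$ sees this measure as the increment of a prescribed function $u_s$ on the circle of directions (Lemma~\ref{lem:slow}). In this way a homotopy of functions is turned into a measure, and we are left with a problem on the circle.

The device is a form of the familiar logarithmic cutoff, and its use is in the spirit of Gromov's $h$-principle \cite{Gr}. Perturbations of a reference measure were recently used, for other partition problems and with different techniques, by Sober\'on \cite{So} and Mart\'inez-Sandoval \cite{MS}.

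\section{The motivating problem}

\subsection{Fans and admissible vectors}\label{sec:fans}

A \emph{$k$-fan} $(x;l_1,\dots,l_k)$ on $S^2$ is formed by $k$ great semicircles, listed counterclockwise, which start at a common \emph{center} $x$. They cut the sphere into open \emph{sectors} $\sigma_1,\dots,\sigma_k$, where $\sigma_i$ follows $l_i$. Let $\alpha\in\R^k$ have positive entries with sum $1$. The fan is an \emph{$\alpha$-partition} of $\mu_1,\dots,\mu_m$ if $\mu_j(\sigma_i)=\alpha_i$ for all $i,j$.

A probability measure is \emph{proper} if it vanishes on circular arcs and is positive on nonempty open sets. We call $\alpha$ \emph{admissible}, and write $\alpha\in\A_{m,k}$, if any $m$ proper measures have an $\alpha$-partition. A fan can be relabelled cyclically, or viewed from the center $-x$, which reverses the order of its sectors. So for $k\le3$ the order of the entries of $\alpha$ is irrelevant.

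\begin{problem}[\cite{BM1}, {\cite[Problem 1]{BVZ}}]\label{prob}
Determine the sets $\A_{m,k}$.
\end{problem}

By \cite{BM1}, the cases of interest are $(m,k)=(3,2)$, $(2,3)$ and $(2,4)$. For the last one, which is not treated here, see \cite{BM2,VZ,BVZ}. B\'ar\'any and Matou\v{s}ek proved that $(\frac12,\frac12)$ and $(\frac13,\frac23)$ lie in $\A_{3,2}$. They also found several vectors of $\A_{2,3}$, such as $(\frac13,\frac13,\frac13)$ and $(\frac15,\frac25,\frac25)$.

Three much stronger statements were announced later.
\begin{enumerate}
\item[(S1)] Every vector $(t,1-t)$ lies in $\A_{3,2}$, \cite{Zi}. This claim is not repeated in \cite{BVZ}.
\item[(S2)] Every vector $(a,b,a)$ lies in $\A_{2,3}$, \cite[Section 3]{BD}.
\item[(S3)] Every vector $(a,a+b,b)$ lies in $\A_{2,3}$, \cite[Theorem 2]{Bl}.
\end{enumerate}
Theorems~\ref{thm:main1} and \ref{thm:main2} give counterexamples to all three.

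\subsection{The test map and the ratio $1:3$}

We recall the scheme of \cite{BM1} in the form given in \cite[Section 2.2]{BVZ}. The dihedral group $D_{2n}=\langle\omega,\varepsilon\rangle$ acts freely on the Stiefel manifold $V_2(\R^3)$. The element $\omega$ rotates the vector $y$ of a frame $(x,y)$ about $x$ through $2\pi/n$, and $\varepsilon(x,y)=(-x,y)$. The group acts on $\R^n$, and on $W_n=\{a\in\R^n:\sum a_j=0\}$, by
\[
\omega(a_1,\dots,a_n)=(a_2,\dots,a_n,a_1),\qquad \varepsilon(a_1,\dots,a_n)=(a_n,\dots,a_1).
\]
The $n$-fans which divide a proper measure $\mu_1$ into equal parts form a $D_{2n}$-space isomorphic to $V_2(\R^3)$, and the group permutes the sectors as it permutes these coordinates. Given two more proper measures, we obtain an equivariant map $z:V_2(\R^3)\to W_n\otimes\mathbb{C}$ by setting
\begin{equation}\label{eq:test}
z_j=\bigl(\mu_2(\sigma_j)-\tfrac1n\bigr)+i\bigl(\mu_3(\sigma_j)-\tfrac1n\bigr).
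\end{equation}

The following known fact underlies the equipartition theorems for \emph{two} measures \cite{BM1,BM2}. A short proof is included in Section~\ref{app:top}.

\begin{proposition}\label{prop:BM}
For $n=2,3,4$ every $D_{2n}$-map $V_2(\R^3)\to W_n$ has a zero.
\end{proposition}

We apply it to the arguments of the complex numbers $z_j$.

\begin{proposition}\label{prop:positive}
Let $n\in\{2,3,4\}$. For every $D_{2n}$-map $z:V_2(\R^3)\to W_n\otimes\mathbb{C}$ the coordinate $z_1$ vanishes somewhere. Consequently $(\frac1n,1-\frac1n)\in\A_{3,2}$.
\end{proposition}

\begin{proof}
Suppose that $z_1$ has no zeros. The space $V_2(\R^3)$ is connected and has finite fundamental group, so $z_1=|z_1|e^{i\vartheta}$ for a continuous real function $\vartheta$. The stabilizer of the first coordinate in $D_{2n}$ is generated by an involution $\iota$. The function $\vartheta\circ\iota-\vartheta$ has values in $2\pi\Z$, so it is constant. It changes sign under $\iota$, so it is zero.

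It follows that the functions $\vartheta_j=\vartheta\circ\omega^{j-1}$ are the coordinates of a $D_{2n}$-map to $\R^n$, and $\vartheta_j$ is an argument of $z_j$. Project this map to $W_n$. By Proposition~\ref{prop:BM} there is a point with $\vartheta_1=\dots=\vartheta_n$. There all $z_j$ lie on one open ray, although $\sum z_j=0$. This is a contradiction. The second assertion follows from (\ref{eq:test}).
\end{proof}

\begin{remark}
For $n\ge5$ we have $\dim W_n>3$, so a generic $D_{2n}$-map $a:V_2(\R^3)\to W_n$ has no zeros. Then $z_j=a_j+i(|a|^2/n-a_j^2)$ defines a $D_{2n}$-map to $W_n\otimes\mathbb{C}$ none of whose coordinates vanishes. This already shows that the topological statement from which (S1) was derived is false.
\end{remark}

\section{Analytic preliminaries}

\subsection{Conventions}

Central projection identifies $\R^2$ with the open northern hemisphere, and the origin with the north pole. Planar measures thus become measures on $S^2$. We always take the center $x$ of a fan in the closed northern hemisphere, and therefore allow both cyclic orders of the sectors. If $x\in\R^2$, the trace of a sector in the plane is bounded by two rays. If $x$ is on the equator we write $|x|=\infty$, and the trace is bounded by at most two parallel lines. These rays or lines are the \emph{sides} of the sector.

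\begin{lemma}\label{lem:stable}
(A) Suppose that some absolutely continuous probability measures have no $\alpha$-partition. This remains true after a small change of $\alpha$, and of the measures in total variation. In particular $\alpha$ is not admissible, and the measures can be given smooth positive densities on $S^2$, or on $\R^2$ if they are planar.

(B) Let $\mu$ be an absolutely continuous probability measure. Let $\lambda_2,\dots,\lambda_m$ be signed measures of total mass $1$, with bounded densities with respect to $\mu$. For small $\eta>0$ the measures $\mu$ and $\mu+\eta(\lambda_j-\mu)$ are probability measures, and they have the same $\alpha$-partitions as $\mu,\lambda_2,\dots,\lambda_m$.
\end{lemma}

\begin{proof}
If sectors of angle zero are allowed, the fans form a compact space on which the masses of the sectors are continuous. This gives (A). Part (B) is immediate.
\end{proof}

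So we are free to work with signed measures $\lambda_j$.

\subsection{Slowly varying measures}

Directions in the plane are parametrized by $\T=\R/\Z$, so that $\theta$ and $\theta+\frac12$ are opposite. A \emph{deformation} is a continuous family of $\frac12$-periodic functions $u_s:\T\to\R$, $0\le s\le1$, with $u_0=0$. It is \emph{regular} if it is smooth in $(s,\theta)$ and independent of $s$ near $s=0$ and near $s=1$. Every deformation is a uniform limit of regular ones. For $L\ge1$ and $0\le r\le\infty$ put
\[
s_L(r)=\begin{cases}
1, & r\le e^{-2L},\\
-1-L^{-1}\log r, & e^{-2L}\le r\le e^{-L},\\
0, & r\ge e^{-L}.
\end{cases}
\]

\begin{lemma}\label{lem:slow}
Let $u$ be a regular deformation. There are signed measures $\Gamma_L[u]$ of total mass zero, with smooth densities supported in the annulus $e^{-2L}\le r\le e^{-L}$, which have the following property. If a sector $\sigma$ with center $x$ runs counterclockwise from the direction $\theta$ to the direction $\theta'$, then
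\[
\Gamma_L[u](\sigma)=u_s(\theta')-u_s(\theta)+O(1/L),\qquad s=s_L(|x|).
\]
If $|x|=\infty$, then $\Gamma_L[u](\sigma)=O(1/L)$. The constants depend only on $u$.
\end{lemma}

\begin{proof}
Use polar coordinates $(r,\varphi)$, $\varphi\in\T$, and write $\dot u=\partial u/\partial s$. The $1$-form
\[
\xi=\dot u_{s_L(r)}(\varphi)\,ds_L(r)
\]
is smooth and supported in the annulus. Put $\Gamma_L[u]=d\xi$.

Consider a side with direction $\theta$, whose line is at distance $c$ from the origin. On it $|\sin2\pi(\varphi-\theta)|=c/r$, so $\varphi$ is within $c/r$ of $\theta$ or of $\theta+\frac12$. The functions $\dot u_s$ are $\frac12$-periodic and have a common Lipschitz constant $C$. The radius takes each value at most twice on the side. Hence replacing $\varphi$ by $\theta$ in $\xi$ changes the integral over the side by at most
\[
2\int_c^\infty \frac{Cc}{r}\,\frac{dr}{Lr}=\frac{2C}{L},
\]
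and does not change it if $c=0$. The new form is the differential of $u_{s_L(r)}(\theta)$. Its integral is $-u_s(\theta)$ over a ray starting at $x$, and $0$ over a full line. The boundary of $\sigma$ runs outwards along the first side and inwards along the second. Stokes' theorem completes the proof.
\end{proof}

\subsection{Masses of half-planes}

A half-plane \emph{has direction $\theta$} if it lies to the left of a line with direction $\theta$. Let $\beta$ be the uniform probability measure on the unit disc $B$. A \emph{profile} is a continuous function $\kappa:\T\times[0,1]\to\R$ such that
\[
\kappa(\theta,0)=0,\qquad \kappa(\theta+\half,1-z)=-\kappa(\theta,z).
\]
The next lemma follows from standard properties of the Radon transform, see Section~\ref{app:radon}.

\begin{lemma}\label{lem:radon}
For every profile $\kappa$ and every $\eta>0$ there is a signed measure $\gamma$ on $\R^2$, with total mass zero and a bounded, compactly supported density, such that $|\gamma(H)-\kappa(\theta,\beta(H))|<\eta$ for every $\theta$ and every half-plane $H$ with direction $\theta$.
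\end{lemma}

We write $\beta_L$ and $\gamma_L$ for the images of $\beta$ and $\gamma$ under multiplication by $e^{-3L}$.

\section{Construction of the counterexamples}

\subsection{Three measures: reduction to the circle}

Fix $0<t<\frac12$ and let $R\theta=\theta+t$. Let $T=\chi R\chi^{-1}$, where $\chi$ is an orientation preserving diffeomorphism of $\T$. For a function $u$ on $\T$ put $\partial u=u\circ T-u$. A \emph{walk of length $N$} is a sequence $\theta_1,\dots,\theta_N\in\T$ with $\theta_{i+1}\equiv T\theta_i$ modulo $\frac12$. If $u$ is $\frac12$-periodic, the sum of $\partial u$ along a walk telescopes. The following converse is the usual construction of a potential from extremal paths, see Section~\ref{app:potential}.

\begin{lemma}\label{lem:potential}
Let $c$ be a continuous function on a closed set $E\subset\T$. Suppose that, for some $N$, every walk of length $N$ in $E$ satisfies $\sum c(\theta_i)<0$. Then there is a continuous $\frac12$-periodic function $w$ with $\partial w>c$ on $E$.
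\end{lemma}

For a deformation $u$ and a profile $\kappa$ we define
\begin{gather*}
G_s=t+\partial u_s,\qquad E_s=\{\theta\in\T:0\le G_s(\theta)\le1\},\\
K(\theta,z)=\max\{\kappa(\theta,z),\ \kappa(T\theta+\half,z)\}.
\end{gather*}

\begin{proposition}\label{prop:real}
Suppose that $T$, $u$ and $\kappa$ satisfy the following conditions.
\begin{enumerate}
\item[(C1)] $\kappa(\theta,t)<0$ for all $\theta$.
\item[(C2)] For each $s$ there is an $N$ such that $\sum K(\theta_i,G_s(\theta_i))<0$ for every walk of length $N$ in $E_s$.
\item[(C3)] The final set $E_1$ does not contain arbitrarily long walks.
\end{enumerate}
Then there are three absolutely continuous probability measures in the plane with no $(t,1-t)$-partition.
\end{proposition}

\begin{proof}
\emph{A second deformation.} By (C2) and Lemma~\ref{lem:potential}, for each $s$ there is a $\frac12$-periodic $w$ with $\partial w(\theta)>K(\theta,G_s(\theta))$ on $E_s$. For $s=0$ we may take $w=0$, by (C1). By compactness the same $w$ serves for all nearby values of $s$, and the condition is convex in $w$. A partition of unity on $[0,1]$ therefore gives a deformation $w_s$ and a number $\eta>0$ with
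\begin{equation}\label{eq:a}
\partial w_s(\theta)>K(\theta,G_s(\theta))+\eta\qquad\text{for all $s$ and all $\theta\in E_s$.}
\end{equation}
Take $\gamma$ from Lemma~\ref{lem:radon} for this $\eta$, and let $\|\gamma\|$ be its total variation. By (C3), the hypothesis of Lemma~\ref{lem:potential} holds on $E_1$ for every $c$. So there is a $w^*$ with $\partial w^*>\|\gamma\|+\max|\kappa|+\eta$ on $E_1$. Prolong both deformations, keeping $u_1$ fixed and moving $w_1$ linearly to $w^*$, and rescale the parameter. Then (\ref{eq:a}) still holds, and in addition
\begin{equation}\label{eq:b}
\partial w_1>\|\gamma\|\qquad\text{on }E_1 .
\end{equation}
By compactness, (\ref{eq:a}) and (\ref{eq:b}) survive uniformly small changes of $u$ and $w$. So we may assume that both deformations are regular.

\emph{The measures.} Let $\mu$ be the image of $\beta$ under $(r,\varphi)\mapsto(r,\chi(\varphi))$. Its density is bounded away from zero on $B$. By Lemma~\ref{lem:stable}(B) it suffices to show that, for large $L$, no sector has mass $t$ for each of
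\[
\mu,\qquad \beta_L-\Gamma_L[u],\qquad \mu+\gamma_L-\Gamma_L[w].
\]
Suppose that such sectors $\sigma_L$, with centers $x_L$, exist for a sequence $L\to\infty$. Then
\begin{equation}\label{eq:c}
\mu(\sigma_L)=t,\qquad \beta_L(\sigma_L)=t+\Gamma_L[u](\sigma_L),\qquad \gamma_L(\sigma_L)=\Gamma_L[w](\sigma_L).
\end{equation}
The measures $\beta_L$ and $\gamma_L$ are supported in a disc $B_L$ of radius $O(e^{-3L})$ about the origin. After passing to a subsequence there are two cases.

\emph{Case 1: $x_L\to0$.} Let $\sigma_L$ run from $\theta_L$ to $\theta_L'$. We may assume that $\theta_L\to\theta$ and $s_L(|x_L|)\to s$. The first equation of (\ref{eq:c}) gives $\theta'_L\to T\theta$. By Lemma~\ref{lem:slow},
\[
\beta_L(\sigma_L)\to G_s(\theta),\qquad \gamma_L(\sigma_L)\to\partial w_s(\theta).
\]
Thus $\theta\in E_s$, and (\ref{eq:b}) shows that $s<1$. Hence $|x_L|\ge e^{-2L}$ for large $L$, and the angle under which $B_L$ is seen from $x_L$ tends to zero. Since $T\theta\ne\theta$, at most one side meets $B_L$. So $\sigma_L\cap B_L=H\cap B_L$ for a half-plane $H$ with direction $\theta_L$ or $\theta'_L+\frac12$. In the limit the choice of $\gamma$ gives $\partial w_s(\theta)\le K(\theta,G_s(\theta))+\eta$, which contradicts (\ref{eq:a}).

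\emph{Case 2: $|x_L|$ is bounded away from zero} (and may be infinite). Now Lemma~\ref{lem:slow} gives $\beta_L(\sigma_L)\to t$ and $\gamma_L(\sigma_L)\to0$. If two sides met $B_L$, the part of $B$ between them would have area $o(1)$, and $\mu(\sigma_L)$ would be close to $0$ or $1$. So again $\sigma_L$ agrees on $B_L$ with a half-plane, and $0\le\max_\theta\kappa(\theta,t)+\eta$. This contradicts (\ref{eq:a}) for $s=0$.
\end{proof}

For all but one value of $t$ we use the profiles
\[
\kappa_\delta(z)=z-\half+\half\Bigl(1-\frac z\delta\Bigr)_+-\half\Bigl(1-\frac{1-z}\delta\Bigr)_+,\qquad 0<\delta<t,
\]
which do not depend on $\theta$. They satisfy (C1). Condition (C2) then comes down to counting. A \emph{zero} of a walk in $E_s$ is an index $i$ with $G_s(\theta_i)=0$.

\begin{lemma}\label{lem:count}
Suppose that there is an $N$ such that, for all $s$, every walk of length $N$ in $E_s$ has fewer than $N(1-2t)$ zeros. Then $\kappa_\delta$ satisfies (C2) for small $\delta$.
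\end{lemma}

\begin{proof}
Let $N_0$ be the largest integer below $N(1-2t)$. By compactness, if $\delta$ is small then each such walk has at most $N_0$ indices with $G_s(\theta_i)<\delta$. Along a walk of length $MN$ in $E_s$ we have $\sum G_s(\theta_i)\le MNt+2\max|u_s|$. Therefore
\[
\sum\kappa_\delta(G_s(\theta_i))\le2\max|u_s|+\tfrac M2\bigl(N_0-N(1-2t)\bigr),
\]
which is negative for large $M$.
\end{proof}

\subsection{Three measures: solution of the problem on the circle}

If $t$ is rational, write $2t=p/n$ in lowest terms, so that $n(1-2t)=n-p$. An \emph{orbit} is a set $\{\theta+jt:j\in\Z_n\}$ of $n$ points of $\R/\frac12\Z$. For $T=R$, a walk of length $n$ runs once through an orbit.

Our deformations are linear: $u_s=su$ for $0\le s\le s^*$. The parameter interval can be rescaled, so (C3) now refers to $E_{s^*}$. For $T=R$ we have $G_s=t+sg$, where $g(\theta)=u(\theta+t)-u(\theta)$. We use two kinds of functions $u$.

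\medskip
\noindent\textbf{The first function.} Let $u(\theta)=\sin(4\pi\theta-2\pi t)/(2\sin2\pi t)$, so that $g(\theta)=\cos4\pi\theta$. Each $G_s$ vanishes at no more than two points of $\R/\frac12\Z$. If $t\neq\frac14$, then $g(\theta)$ and $g(\theta+t)$ have no common zero, and (C3) holds for large $s^*$.

\medskip
\noindent\textbf{The second function.} Let $t$ be rational with $p\ge3$. Define $h\in\Z_n$ by $(1-h)p\equiv1 \pmod n$, that is, $(1-h)t\equiv\frac1{2n}$ modulo $\frac12$. Let $z(y)$, $0\le y\le1$, be a path in the boundary of the simplex
\[
\Bigl\{(z_j)_{j\in\Z_n}: z_j\ge0,\ \sum z_j=p/2\Bigr\}
\]
from the vertex $\frac p2e_1$ to the vertex $\frac p2e_h$. Let $\rho:[0,1]\to(0,\infty)$ be continuous, with $\rho(0)=\rho(1)$. Put
\[
g\bigl(\tfrac y{2n}+jt\bigr)=\rho(y)\,(z_j(y)-t).
\]
By the choice of $h$, this defines a continuous function on $\R/\frac12\Z$. Its sum over each orbit is zero. Hence $g(\theta)=u(\theta+t)-u(\theta)$ for $u(\theta)=\frac1n\sum_{j=0}^{n-1}j\,g(\theta+jt)$.

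On the orbit with parameter $y$ the values of $G_s$ are $t+s\rho(y)(z_j(y)-t)$. If $s\rho(y)>1$, one of them is negative, so (C3) holds for large $s^*$. If $s\rho(y)<1$, all of them are positive. Put
\[
Y=\{y:\max_j z_j(y)\le1\}.
\]
This is a compact subset of $(0,1)$, because $p/2>1$. We have shown:
\begin{quote}
$(*)$ If $G_s$ vanishes somewhere on an orbit contained in $E_s$, then the parameter $y$ of this orbit lies in $Y$, and the values of $G_s$ on it are the numbers $z_j(y)$.
\end{quote}

\begin{proposition}\label{prop:circle}
For every $t\in(0,\frac12)\setminus\{\frac14,\frac13\}$ there are $T$, $u$ and $\kappa$ satisfying (C1)--(C3).
\end{proposition}

\begin{proof}
The coprime pairs $(p,n)$ with $p\le4$ and $0<n-p\le2$ correspond to $t=\frac14,\frac16,\frac13,\frac38,\frac3{10},\frac25$. So the following table covers all cases.
\begin{center}
\begin{tabular}{|l|l|l|l|l|}
\hline
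 & $t$ & $u$ & $T$ & $\kappa$\\ \hline
(A) & irrational, or $n-p\ge3$ & first & $R$ & $\kappa_\delta$\\ \hline
(B) & $p\ge5$ & second & $R$ & $\kappa_\delta$\\ \hline
(C) & $3/10$ & second & $R$ & $\kappa_\delta$\\ \hline
(D) & $1/6$,\ \ $3/8$ & first, second & close to $R$ & $\kappa_\delta$\\ \hline
(E) & $2/5$ & second & $R$ & close to $\kappa_\delta$\\ \hline
\end{tabular}
\end{center}

\textbf{(A)} Take $N=n$, or any $N>2/(1-2t)$ if $t$ is irrational. The points of a walk of length $N$ are distinct modulo $\frac12$, so the walk has at most two zeros. Lemma~\ref{lem:count} applies.

\textbf{(B)} Let $z(y)$ run along the edge of the simplex, and let $\rho=1$. Then $\max_jz_j(y)\ge p/4>1$, so $Y$ is empty. By $(*)$, walks of length $n$ in $E_s$ have no zeros, and Lemma~\ref{lem:count} applies.

\medskip
For $t=\frac3{10},\frac38,\frac25$ we have $(p,n,h)=(3,5,4),(3,4,2),(4,5,2)$, respectively. In these three cases we take
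\[
z_0(y)=0,\qquad z_j(y)=y(1-y)\quad\text{for }j\ne0,1,h,
\]
and divide the rest of the total $p/2$ between $z_1$ and $z_h$ in the ratio $(1-y):y$. For $0<y<1$ only $z_0$ vanishes. By $(*)$, an orbit in $E_s$ has at most one zero. We choose $\rho$ to be strictly increasing on an open interval $Y'\supset Y$ whose closure lies in $(0,1)$.

\medskip
\textbf{(C)} Here $n-p=2$, so Lemma~\ref{lem:count} applies with $N=n$.

\textbf{(D)} First let $T=R$. For both values of $t$, an orbit in $E_s$ has at most $n-p$ zeros. Moreover, there is an open arc $I\subset\T$ of length less than $\frac1{2n}$ such that $g$ is injective on $I$, and every orbit in $E_s$ with exactly $n-p$ zeros has one of them in $I$ modulo $\frac12$. For $t=\frac38$ take $I=\frac18Y'$. For $t=\frac16$, two zeros of $t+s\cos4\pi\theta$ in one orbit must be $\pm\frac16$, and we take a short arc about $\frac16$.

We now change $T$ so that these orbits no longer close up. Since $p$ is odd, $nt\equiv\frac12$ modulo $1$, and the arcs $I+jt\subset\T$, $0\le j<2n$, have disjoint closures. Let $b$ be a smooth function which is $1$ on the first $n$ of these arcs and $0$ on the others. For small $\zeta>0$ put $\chi(\theta)=\theta+\zeta b(\theta)$. On a given compact subset of $I+jt$, and for small $\zeta$,
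\begin{equation}\label{eq:drift}
T\theta=\theta+t\pm\zeta\ \text{ if }j\in\{n-1,2n-1\},\qquad T\theta=\theta+t\ \text{ otherwise.}
\end{equation}
Keep $u$ and $s^*$. By compactness, (C3) still holds for small $\zeta$. We claim that for small $\zeta$, and all $s$, every walk of length $2n$ in $E_s$ has fewer than $2(n-p)$ zeros. Lemma~\ref{lem:count} then applies with $N=2n$.

Suppose that the claim fails for a sequence $\zeta\to0$. We may assume that the parameters $s$ and the walks converge, and that all the walks have zeros at the same $2(n-p)$ indices. The limit is a walk for $R$, which runs twice through an orbit in the limiting set $E_s$. So this orbit has exactly $n-p$ zeros, and our indices are all the zeros of the limit walk. They therefore include a pair $i$, $i+n$ for which $\lim\theta_i$ lies in $I$ modulo $\frac12$. By (\ref{eq:drift}), for small $\zeta$ we have $\theta_{i+n}\equiv\theta_i\pm\zeta$ modulo $\frac12$, and $G_s=t+sg$ at both points. Thus $t+sg$ vanishes at two distinct points of $I$, which is impossible.

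\textbf{(E)} Let $b$ be a continuous $\frac12$-periodic function such that, for $y\in Y$, the value $b(\frac y{10}+jt)$ is $0$ for $j=1,2,3$ and $1$ for $j=4,0$. Consider the profile
\[
\kappa(\theta,z)=\kappa_\delta(z)-\zeta\,b(\theta)\sin2\pi z,\qquad\zeta>0 .
\]
The pairs formed by a parameter $s$ and an orbit in $E_s$ make up a compact space. On it the sum in (C2), with $N=5$, is $\Sigma_0+\zeta\Sigma_1$, where
\begin{align*}
\Sigma_0&=\sum\kappa_\delta(G_s(\theta_i))\le-\half+\half\sum\bigl(1-G_s(\theta_i)/\delta\bigr)_+,\\
\Sigma_1&=\sum\max\bigl\{-b(\theta_i)\sin2\pi G_s(\theta_i),\ -b(\theta_i+t)\sin2\pi G_s(\theta_i)\bigr\}.
\end{align*}
Fix $\delta$ so small that at most one value of $G_s$ on each such orbit is below $\delta$. Then $\Sigma_0\le0$, and equality requires a zero. In that case, by $(*)$, the values are $z_j(y)$ with $y\in Y$. Here $z_0=0$ and $0<z_3=z_4\le\frac14$. So the terms $j=0,1,2,3$ of $\Sigma_1$ vanish, and the term $j=4$ is $-\sin2\pi z_4<0$. Thus $\Sigma_1<0$ wherever $\Sigma_0=0$. For small $\zeta$ both (C2) and (C1) hold.
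\end{proof}

\subsection{Two measures and $3$-fans}

Let $\Delta$ be the triangle of vectors in $\R^3$ with nonnegative entries and sum $1$. For $0<q<1$, let $Q_q\subset\Delta$ be the closed set of vectors which have an entry equal to $q$ or to $1-q$. An \emph{$\alpha$-division} is a covering of $\T$ by three arcs $[\theta_i,\theta_i+\alpha_i]$, in either cyclic order. For a deformation $u$ and an $\alpha$-division put
\[
F_s=\bigl(\alpha_i+u_s(\theta_i+\alpha_i)-u_s(\theta_i)\bigr)_{i=1,2,3}.
\]
In this section $\mu$ is the uniform probability measure on $S^2$. The sectors of an $\alpha$-partition of $\mu$ have angles $2\pi\alpha_i$. The antipodal image of a measure $\nu$ is denoted by $\nu^-$.

\begin{proposition}\label{prop:real3}
Let $\max\alpha_i<\frac12$. Suppose that there are a number $q$ and a deformation $u$ such that, for every $\alpha$-division, $F_s\notin Q_q$ for all $s$, and $F_1\notin\Delta$. Then $\alpha\notin\A_{2,3}$.
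\end{proposition}

\begin{proof}
The hypothesis is open, so we may assume that $u$ is regular. Put $\nu_L=(1-q)\beta_L+q\beta_L^-$. By Lemma~\ref{lem:stable} it suffices to show that $\mu$ and $\nu_L-\Gamma_L[u]$ have no $\alpha$-partition for large $L$.

Suppose that they have one, with center $x_L$, for a sequence $L\to\infty$. Then
\[
b_L:=\bigl(\nu_L(\sigma_i)\bigr)_i=\bigl(\alpha_i+\Gamma_L[u](\sigma_i)\bigr)_i\in\Delta .
\]
Along a subsequence $s_L(|x_L|)\to s$, and $b_L\to F_s$ for some $\alpha$-division. If $x_L\to0$, this follows from Lemma~\ref{lem:slow}, because central projection preserves angles at the pole. If $|x_L|$ stays away from zero, then $s=0$ and $b_L\to\alpha=F_0$.

Since $F_1\notin\Delta$ we have $s<1$, so $|x_L|\ge e^{-2L}$ for large $L$. The semicircles from $x_L$ which meet the support of $\beta_L$ then fill a sector whose angle tends to zero. Those which meet the support of $\beta_L^-$ fill the opposite sector. All $\sigma_i$ have fixed angles less than $\pi$, so none of them meets both supports. There are three sectors, so one of the two supports meets only one sector. That sector has $\nu_L$-mass $q$ or $1-q$. Hence $b_L\in Q_q$ and $F_s\in Q_q$, a contradiction.
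\end{proof}

Let $\Pi$ be the set of $\alpha\in\Delta$ with $0<\alpha_1<\alpha_i<\frac12$ for $i=2,3$.

\begin{proposition}\label{prop:open}
Every $\alpha^0\in\Pi$ has a neighborhood $\mathcal U\subset\Pi$ with the following property. There is an open set $V\subset\T^2$, which meets the diagonal, such that $\alpha\in\mathcal U$ is not admissible whenever $(N\alpha_2,N\alpha_3)\in V$ for some even integer $N$.
\end{proposition}

\begin{proof}
Put $\mathbf d=(-2,1,1)$ and $\mathbf e=(0,1,-1)$. Choose $q$ with $\alpha^0_1<q<\min(\alpha_2^0,\alpha_3^0)$. A vector $b\in\Delta$ with $b_1<q<\min(b_2,b_3)$ has all entries below $1-q$, so it is not in $Q_q$. Hence there is an $\eta>0$ such that
\begin{equation}\label{eq:free}
\begin{aligned}
\alpha^0+a\mathbf d&\notin Q_q &&\text{if } a\ge-\eta,\\
\alpha^0+a\mathbf d\pm c\mathbf e&\notin\Delta &&\text{if } a=1\text{ or }|c|=1.
\end{aligned}
\end{equation}
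In the second line, either the first entry is negative or the last two differ by more than $1$.

We consider pairs $(a,c)$ of smooth functions on $\T$ with
\[
a(y+\half)=a(y),\qquad \textstyle\int a=0,\qquad c(y+\half)=-c(y),
\]
and describe them on $[0,\frac12]$. Take a short closed interval $J\subset(0,\frac12)$, and a nondegenerate closed interval $J'$ in its interior. Choose
\begin{itemize}
\item $a'$ equal to $1$ on $J$ and at least $-\eta$ everywhere, which is possible since $J$ is short;
\item $c'$ equal to $1$ on $J'$ and to $0$ outside $J$;
\item $a''$ equal to $1$ outside $J'$.
\end{itemize}
Let $(a_s,c_s)$, $0\le s\le1$, run along the broken line
\[
(0,0)\to(a',0)\to(a',c')\to(a'',c').
\]
For all $s$ and $y$ one of three alternatives holds: $c_s(y)=0$ and $a_s(y)\ge-\eta$; or $a_s(y)=1$; or $|c_s(y)|=1$. For $s=1$ one of the last two holds. By (\ref{eq:free}), the vectors $\alpha^0+a_s(y)\mathbf d\pm c_s(y)\mathbf e$ avoid $Q_q$, and for $s=1$ they avoid $\Delta$.

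For $\delta>0$ define functions on $\T$ by
\[
U_s(y)=\frac1\delta\int_0^ya_s+\frac12c_s(y).
\]
Let $v\in\T^3$ have sum zero. Start at a point $y$ and make the steps $v_1,v_2,v_3$ in any order. Let $I_s$ be the vector whose $i$th entry is the increment of $U_s$ during the step $v_i$. For $v=(0,\frac12,\frac12)+\delta\mathbf d$, Taylor's formula gives
\[
I_s=a_s(y)\mathbf d\pm c_s(y)\mathbf e+O(\delta),
\]
uniformly in $s$, $y$ and the order. Fix a small $\delta$. Then $\alpha^0+I_s\notin Q_q$ and $\alpha^0+I_1\notin\Delta$. By compactness this remains true when $\alpha^0$ varies in a neighborhood $\mathcal U$, and $(v_2,v_3)$ varies in a neighborhood $V$ of $(\frac12+\delta,\frac12+\delta)$.

If $N$ is as in the statement, then $u_s(\theta)=U_s(N\theta)$ is $\frac12$-periodic, and it satisfies the hypothesis of Proposition~\ref{prop:real3}.
\end{proof}

When one entry equals $\frac12$ and another is small, there is a direct example.

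\begin{proposition}\label{prop:half}
If $0<a<\frac1{192}$, then $(a,\frac12-a,\frac12)\notin\A_{2,3}$.
\end{proposition}

\begin{proof}
Let $\nu$ be normalized area on a small spherical cap, and let $P_1,P_2,P_3$ be equally spaced on its boundary. Let $\tau$ be normalized area on the union of the three caps of radius $r$ about the $P_i$. Put
\[
\lambda=\tfrac38(\nu+\nu^-)+\tfrac3{16}\tau+\tfrac1{16}\tau^-.
\]
Suppose that $\mu$ and $\lambda$ have the required partition for a sequence $r\to0$. One sector is a hemisphere $H$, and $\lambda(H)=\frac12$ means $\tau(H)=\frac12$. The sector $\sigma$ of angle $2\pi a$ has one of its semicircles on $\partial H$.

For small $r$ the circle $\partial H$ misses one of the three caps. The hemisphere bounded by $\partial H$ which contains that cap contains fractions of the other two with sum $\frac12$. Pass to a subsequence and relabel. Then $\partial H$ leaves at least a quarter of the cap about $P_1$ on each side, and it converges to a great circle through $P_1$ which meets the segment $P_2P_3$. We may assume that the centers converge to a point $x$.

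If $x\ne\pm P_1$, then for small $r$ the sector $\sigma$ contains a quarter of the cap about $P_1$ or of its antipode. So $\lambda(\sigma)\ge\frac1{16}\cdot\frac1{12}>a$.

If $x=\pm P_1$, we use $(\nu+\nu^-)(\sigma)=\nu(\sigma\cup-\sigma)$. Seen from a boundary point, a Euclidean disc of area $1$ has angular density $\frac2\pi\cos^2\psi$, where $\psi$ is the angle with the diameter. The limit of $\sigma\cup-\sigma$ covers an interval of length $2\pi a$ in the range $|\psi|<32^\circ$. Since $4\cos^2 32^\circ>2.8$, we get $\lambda(\sigma)>\frac38\cdot2.8\,a>a$ for small $r$, provided the cap carrying $\nu$ was chosen small enough.

Both cases contradict $\lambda(\sigma)=a$. Lemma~\ref{lem:stable}(A) completes the proof.
\end{proof}

\subsection{The main theorems}

We can now answer Problem~\ref{prob} completely for $(m,k)=(3,2)$, and in part for $(m,k)=(2,3)$.

\begin{theorem}\label{thm:main1}
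\[
\A_{3,2}=\bigl\{(t,1-t):\ t=\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34\bigr\}.
\]
For these five values, any three absolutely continuous probability measures on $S^2$ or $\R^2$ have a $(t,1-t)$-partition. For every other $t\in(0,1)$, there are three probability measures with smooth positive densities on $S^2$, and three with smooth positive densities on $\R^2$, which have none. In the plane, pairs of parallel lines count as $2$-fans in both statements.
\end{theorem}

\begin{proof}
By symmetry we may assume that $t\le\frac12$. For $t=\frac12,\frac13,\frac14$, Proposition~\ref{prop:positive} gives the partition for proper measures, and Lemma~\ref{lem:stable}(A) extends it to absolutely continuous ones. For the other values, Propositions~\ref{prop:real} and \ref{prop:circle} give a planar counterexample. Lemma~\ref{lem:stable}(A) makes the densities smooth and positive.
\end{proof}

\begin{theorem}\label{thm:main2}
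(A) Every compact subset of $\Pi$ meets $\A_{2,3}$ in a subset of finitely many lines with rational equations. In particular, if $\alpha_1,\alpha_2,\alpha_3$ are less than $\frac12$ and linearly independent over $\mathbb Q$, then $\alpha\notin\A_{2,3}$.

(B) The numbers $a\in(\frac13,\frac12)$ with $(a,1-2a,a)\in\A_{2,3}$ are rational, and they have no accumulation point in this interval.

(C) The set $\A_{2,3}$ misses a neighborhood of each vector $(a,\frac12,\frac12-a)$ with $0<a<\frac1{192}$.
\end{theorem}

\begin{proof}
For (A) and (B) it is enough to work in one neighborhood $\mathcal U$ from Proposition~\ref{prop:open}. If $\alpha\in\mathcal U$ is admissible, then the closed subgroup $\Lambda\subset\T^2$ generated by $(2\alpha_2,2\alpha_3)$ misses $V$.

(A) Fix a real trigonometric polynomial on $\T^2$ which has positive mean and is negative outside $V$. Its mean over $\Lambda$ is negative. So one of the finitely many nontrivial characters occurring in it is trivial on $\Lambda$. This says that $2m_2\alpha_2+2m_3\alpha_3\in\Z$ for one of finitely many nonzero integer vectors $(m_2,m_3)$. Only finitely many of these lines meet $\Delta$. For the second statement, linearly independent entries are distinct, so a permutation of $\alpha$ lies in $\Pi$, and it lies on no rational line.

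(B) The vector $(1-2a,a,a)$ lies in $\Pi$. For it, $\Lambda$ is a closed subgroup of the diagonal circle which misses a fixed arc. Hence $\Lambda$ is finite, and its order is bounded in terms of $V$.

(C) This follows from Proposition~\ref{prop:half} and Lemma~\ref{lem:stable}(A).
\end{proof}

\begin{remark}\label{rem:open}
Exceptions in (A) and (B) do occur, since $(\frac15,\frac25,\frac25)$ is admissible. We have not determined all of them. Apart from (C), we have no result for vectors with an entry at least $\frac12$. Our counterexamples for $3$-fans use antipodal points, so they say nothing about $3$-fans in the plane.
\end{remark}

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:BM}}\label{app:top}

For $n=2$ the map is a real function on a connected space which changes sign under $\omega$.

For $n=3$ suppose that the map has no zeros, and restrict it to a circle $x=\mathrm{const}$. Since $\omega$ rotates the plane $W_3$ through $\pm2\pi/3$, the winding number is $\pm1$ modulo $3$. But it must be zero, as $\pi_1(V_2(\R^3))$ is finite.

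For $n=4$ the equivariant maps are the sections of a vector bundle of rank $3$ over the closed $3$-manifold $V_2(\R^3)/D_8$. It suffices to find one transversal section with an odd number of zeros. Let $S$ be a symmetric bilinear form on $\R^3$ with distinct eigenvalues. Put $z=x\times y$ and $f(x,y)=S(x,y)+S(y,z)$. Then $f\circ\varepsilon=-f$, so the functions $f\circ\omega^j-f\circ\omega^{j-1}$, $j=1,\dots,4$, form an equivariant map to $W_4$. The four functions $f\circ\omega^j$ are
\[
\pm S(x,y)+S(y,z),\qquad \pm S(x,z)-S(y,z).
\]
Up to a linear isomorphism, the map is therefore $(S(x,y),S(x,z),S(y,z))$. Its zeros are the $24$ positively oriented orthonormal eigenbases of $S$. They are nondegenerate because the eigenvalues are distinct, and they form three orbits. \qed

\subsection{Proof of Lemma~\ref{lem:radon}}\label{app:radon}

For a unit vector $v$ and $c\in\R$, let $H=\{y:\langle y,v\rangle\ge c\}$, and let $\theta$ be the direction of $H$. The function $f(v,c)=\kappa(\theta,\beta(H))$ is continuous, vanishes for $|c|\ge1$, and satisfies $f(-v,-c)=-f(v,c)$.

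We make two uniformly small changes of $f$ which preserve this symmetry. First we make $f$ smooth, keeping its support compact. Then we multiply its Fourier transform $\hat f(v,\tau)$ in the variable $c$ by a smooth even cutoff which vanishes near $\tau=0$ and near infinity.

Now $F(\tau v)=-i\tau\hat f(v,\tau)$ is a well defined smooth function with compact support in $\R^2\setminus\{0\}$, and $F(-\tau v)=\overline{F(\tau v)}$. So $F$ is the Fourier transform of a real Schwartz function $\phi$ with integral zero. By the Fourier slice theorem \cite{He}, the integral of $\phi$ over $\partial H$ is $-\partial f/\partial c$. Hence $\int_H\phi=f(v,c)$. Finally, approximate $\phi$ in $L^1$ by a bounded, compactly supported function with integral zero. \qed

\subsection{Proof of Lemma~\ref{lem:potential}}\label{app:potential}

Assume that $E\ne\emptyset$, extend $c$ continuously to $\T$, and put $\tilde c=c+\eta-C\operatorname{dist}(\cdot,E)$. By compactness, for large $C$ and small $\eta>0$ every walk of length $N$ in $\T$ has $\sum\tilde c(\theta_i)<0$.

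Let $w(y)$ be the maximum of $\sum\tilde c(\theta_i)$ over the empty walk, whose sum is $0$, and all walks $\theta_1,\dots,\theta_j$ with $j<N$ and $T\theta_j\equiv y$ modulo $\frac12$. This is a maximum of finitely many continuous functions of $y$, and it is $\frac12$-periodic. Allowing $j=N$ does not change it. Appending $\theta$ to a walk which realizes $w(\theta)$, we get $w(T\theta)\ge w(\theta)+\tilde c(\theta)$. So $\partial w\ge c+\eta$ on $E$. \qed

\end{document}
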